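\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\sL}{s\ell}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cmd}{\mathrm{Cmd}}
\newcommand{\sh}{\mathrm{sh}\,}
\newcommand{\Disc}{(B\text{-}\mathrm{Mod})_0}

\begin{document}

\begin{center}
\textbf{\large Tannaka Recognition over Sup-Lattices by Averaging}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
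\end{center}

\vspace{3ex}

We give a short, direct proof of Szyld's recognition theorem over the category $\sL$ of sup-lattices (theorems \ref{topos} and \ref{dcr}). It is valid over an arbitrary base topos, and it uses no localic groupoid and no descent or monadicity theorem.

An appendix, on which this proof does not depend, reproves Szyld's comparison between the Tannaka and Galois contexts. The representation theorem of Joyal and Tierney, previously the main input, then becomes a corollary.

\section*{Introduction}

{\bf On the recognition theorem.}
To a fiber functor $F$ on a category $\A$, Tannaka theory attaches a coalgebra $L=\End^\vee(F)$ and a lifting of $F$ to $L$-comodules \cite{De,JS}. A recognition theorem tells when this lifting is an equivalence. Following his work with Dubuc on the neutral case \cite{DS1}, Szyld obtained such a theorem over $\sL$ in \cite[\S 8]{Sz}; see also \cite{DS2}. It concerns distributive categories of relations (DCRs), and a fiber functor that comes from an open surjection $q\colon \sh B\to\E$ of topoi.

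\begin{center}
\emph{recognition theorem}: for a bounded DCR $\A$ the coend $L$ exists, and the lifting $\A\to\Cmd_0(L)$ is an equivalence exactly when $\A$ is complete.
\end{center}

\noindent The substance of the theorem is the case $\A=\Rel(\E)$.

\vspace{1ex}

{\bf On the known proof.}
The proof in \cite{Sz,DS2} has three parts. First, $L$ is identified with the locale of a groupoid $G$. Second, discrete comodules are identified with discrete actions of $G$. Third, the theorem of Joyal and Tierney \cite[VIII.3]{JT}, which rests on descent along open surjections, is applied to $G$. There are other routes to the third part, for instance \cite{Mo,To}, but they leave the first two in place. We know of no earlier proof that avoids the groupoid.

\vspace{1ex}

{\bf On the present proof.}
We work with the comodules themselves.

\begin{itemize}
\item In section \ref{sec:coend} we write morphisms into $L\otimes_BM$ as tensors. For a coaction of the form $a\otimes b$, the comodule axioms read
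\[ ab=1,\qquad a\otimes1\otimes b=a\otimes ba\otimes b. \]
\item In section \ref{sec:avg} the openness of $q$ gives an averaging operator. Averaging one factor of a tensor shows that the lifting is full. Applied to the second equation above, it shows that each discrete comodule is a retract of some $FX$.
\item In section \ref{sec:main} we intersect the idempotent of this retract with its converse. The result is a partial equivalence relation on $X$, and its quotient is the object we need.
\end{itemize}

{\bf On the sources of the ideas.}
That an open surjection provides a linear retraction is already central to \cite{JT}, and open morphisms are studied in terms of relations by Pitts \cite[\S4]{P}. Our computations with tensors are modelled on the fact that the Sweedler coring of a split ring extension is coseparable \cite{BKW}; see \cite{BG,GV} for comatrix corings and for comonads, and \cite{Sch} for an approach to enriched recognition theorems through Beck's theorem. Intersecting an idempotent with its converse is a device from the theory of allegories; compare \cite[\S2.16]{FS}. Lemma \ref{size} and the statements of the appendix are Szyld's, and we include their proofs. The contribution of this paper is the direct argument that combines these ideas.

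\section{Background, terminology and notation}

As in \cite{JT,Sz}, we argue in a base topos, whose objects we call sets, and we use neither choice nor excluded middle. Topoi are bounded over the base. A \emph{locale} is a frame, and a \emph{space} is an object of the dual category. A map of sup-lattices is \emph{linear} if it preserves joins. In an \emph{$\sL$-category} the homs are sup-lattices and composition is bilinear; \emph{$\sL$-functors} are linear on homs.

\begin{para}\label{relations} {\bf Relations.}
For a topos $\E$, the $\sL$-category $\Rel(\E)$ has the objects of $\E$, and its morphisms $X\to Y$ are the subobjects of $X\times Y$. We compose from right to left, write $r^\circ$ for the converse of $r$, and identify an arrow of $\E$ with its graph. We use these elementary facts \cite{FS}.
\begin{enumerate}
\item Every relation is $gf^\circ$ for two arrows $f,g$ of $\E$. The arrows of $\E$ are the relations that have a right adjoint, and its isomorphisms are the invertible relations.
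\item A coproduct $X=\coprod_iX_i$ in $\E$, with injections $j_i$, is a coproduct in $\Rel(\E)$. It is also a product there, with projections $j_i^\circ$, and $\bigvee_i j_ij_i^\circ=1_X$.
\item If $k\colon X\to X$ satisfies $k=k^\circ=kk$, then $k=\pi^\circ\pi$ for a relation $\pi\colon X\to Z$ with $\pi\pi^\circ=1_Z$. (Take for $Z$ the quotient by $k$ of the domain of $k$.)
\item An inverse image functor induces an $\sL$-functor on relations that preserves converses, binary meets and coproducts.
\end{enumerate}
\end{para}

\begin{para}\label{discrete} {\bf Discrete modules.}
Let $B$ be a locale. Global sections give a tensor equivalence from sup-lattices in $\sh B$ to $B$-modules in $\sL$ \cite[VI.3, Proposition 1]{JT}. It sends the free sup-lattice on a sheaf $Y$ to the module $Y_d=\Sub(Y)$, and modules of this form are called \emph{discrete}. Linear maps between free sup-lattices are relations, so the full subcategory $\Disc$ of discrete modules is identified with $\Rel(\sh B)$.

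Free sup-lattices are self-dual. Hence $Y_d$ is its own dual $Y_d^\wedge$: the pairing of $U$ and $V$ is the support of $U\wedge V$, and the transpose of a relation is its converse. Writing $\Hom$ for the sup-lattice of $B$-module morphisms, we have
\begin{equation}\label{dual}
\Hom(N,V)\cong N^\wedge\otimes_BV\qquad(N\text{ discrete, }V\text{ arbitrary}).
\end{equation}
\end{para}

\begin{para}\label{open} {\bf Open surjections.}
A geometric morphism $q\colon\sh B\to\E$ is \emph{open} if the canonical map $\Omega\to q_*\Omega$ has an internal left adjoint (\cite[VII.1]{JT}, \cite[p.~502]{MM}). This says that the maps $q^*\colon\Sub(X)\to\Sub(q^*X)$ have left adjoints $\exists$ which commute with inverse images along the arrows of $\E$. If $q$ is also a surjection, the maps $q^*$ are injective, so $q^*\exists q^*=q^*$ gives $\exists q^*=1$.
\end{para}

\section{The coend and its comodules}\label{sec:coend}

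\begin{para} {\bf Coends.}
A family $\C$ of objects \emph{generates} an $\sL$-category $\A$ if for every object $X$ we have $1_X=\bigvee uv$, the join being taken over all $v\colon X\to C$ and $u\colon C\to X$ with $C\in\C$ and $uv\le1_X$. We call $\A$ \emph{bounded} if it has a small generating family. The objects of a site generate $\Rel(\E)$, since $1_X=\bigvee ff^\circ$ over the arrows $f\colon C\to X$.

Let $P\colon\A^{op}\to\sL$ and $Q\colon\A\to\sL$ be $\sL$-functors, and write their actions as products. A family of bilinear maps $\omega_X\colon PX\times QX\to S$ is \emph{balanced} if $\omega_X(ar,b)=\omega_Y(a,rb)$ for every $r\colon X\to Y$. The coend $\int^XPX\otimes QX$ is the universal balanced family.
\end{para}

\begin{lemma}\label{size}
If a small family $\C$ generates $\A$, then the coend exists and agrees with the coend over the full subcategory $\C$.
\end{lemma}

\begin{proof}
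We show that a balanced family on $\C$ extends uniquely to $\A$. An extension must satisfy $\omega_X(a,b)=\bigvee_{u,v}\omega_C(au,vb)$, and for $X\in\C$ this formula returns the given map. Take it as the definition. For $r\colon X\to Y$, write $1_Y=\bigvee u'v'$ through objects $D\in\C$. Since $v'ru$ is a morphism of $\C$,
\[
\omega_X(ar,b)=\bigvee\omega_C(au'v'ru,\,vb)=\bigvee\omega_D(au',\,v'ruvb)=\omega_Y(a,rb).\qedhere
\]
\end{proof}

\begin{para}\label{lifting} {\bf The lifting.}
Let $\A$ be bounded and let $F\colon\A\to\Disc$ be an $\sL$-functor. We recall the construction of \cite{De,Sz}. Put
\[ L=\End^\vee(F)=\int^XFX\otimes FX^\wedge ,\qquad T=L\otimes_B(-). \]
Here $L$ is a $B$-bimodule, with $B$ acting on the left through $FX$ and on the right through $FX^\wedge$. By duality, the coprojections $\lambda_X\colon FX\otimes FX^\wedge\to L$ correspond to morphisms $\rho_X\colon FX\to TFX$, natural in $X$ and characterized by $(T\xi)(\rho_Xx)=\lambda_X(x\otimes\xi)$ for $\xi\colon FX\to B$.

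The coalgebra structure of $L$ is the unique one for which every $\rho_X$ is a coaction; the coaction axioms prescribe it on the image of each $\lambda_X$. It makes $T$ a comonad, with counit $\varepsilon$ and comultiplication $\delta$. A \emph{comodule} is a module $M$ with a morphism $\rho\colon M\to TM$ such that $\varepsilon\rho=1$ and $\delta\rho=T\rho\circ\rho$. We call morphisms of comodules \emph{colinear}. The comodules with $M$ discrete form the category $\Cmd_0(L)$, and $X\mapsto(FX,\rho_X)$ is the \emph{lifting} $\widetilde F\colon\A\to\Cmd_0(L)$.
\end{para}

Let $N$ be a discrete module and $V$ any module. For $b\colon N\to FX$ and $a\colon FX\to V$ we define
\[ a\otimes b\;=\;Ta\circ\rho_X\circ b\;\colon\;N\longrightarrow TV . \]

\begin{lemma}\label{tensors}
The maps $(a,b)\mapsto a\otimes b$ exhibit $\Hom(N,TV)$ as the coend
\[ \int^X\Hom(FX,V)\otimes\Hom(N,FX). \]
\end{lemma}

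\begin{proof}
Tensor products preserve coends, so
\[ \Hom(N,TV)\cong N^\wedge\otimes_BL\otimes_BV\cong\int^X(N^\wedge\otimes_BFX)\otimes(FX^\wedge\otimes_BV), \]
and by \eqref{dual} the two factors are $\Hom(N,FX)$ and $\Hom(FX,V)$. They are generated by the morphisms $b=\varphi(-)x$ and $a=\xi(-)v$. Such a pair is sent to $n\mapsto\varphi(n)\lambda_X(x\otimes\xi)\otimes v$, which is $Ta\circ\rho_X\circ b$.
\end{proof}

\begin{para}\label{rules} {\bf Rules of computation.}
Put $x\otimes y\otimes z=(x\otimes y)\otimes z$. Applying lemma \ref{tensors} once or twice gives the following principle.
\begin{quote}
A multilinear expression in $x,y$ (resp.\ $x,y,z$) defines a linear map on $\Hom(N,TV)$ (resp.\ $\Hom(N,TTV)$), provided that it is unchanged when a morphism $Fr$ is moved across a sign $\otimes$.
\end{quote}
From the definition of $a\otimes b$ and the coaction axioms for $\rho_X$ we get
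\[
\rho_X=1\otimes1,\quad Tf\circ(a\otimes b)\circ g=fa\otimes bg,\quad
\varepsilon\circ(a\otimes b)=ab,\quad\delta\circ(a\otimes b)=a\otimes1\otimes b .
\]
Suppose that the coaction of a discrete comodule $M$ has the form $\rho=a\otimes b$. Then $T\rho\circ\rho=\rho a\otimes b=a\otimes ba\otimes b$, so the comodule axioms say
\begin{equation}\label{axioms}
ab=1,\qquad a\otimes1\otimes b=a\otimes ba\otimes b .
\end{equation}
Morphisms $f\colon FY\to M$ and $g\colon M\to FY$ are colinear if and only if, respectively,
\begin{equation}\label{colinear}
f\otimes1=a\otimes bf,\qquad 1\otimes g=ga\otimes b .
\end{equation}
\end{para}

\section{Averaging}\label{sec:avg}

In this section and the next, $q\colon\sh B\to\E$ is an open surjection, $F$ is the functor $\Rel(q^*)\colon\Rel(\E)\to\Disc$, and $L=\End^\vee(F)$. Note that $\Hom(FX,FY)=\Sub(q^*(X\times Y))$. So \ref{open} provides linear maps $\exists\colon\Hom(FX,FY)\to\Rel(\E)(X,Y)$ with $\exists(Fr)=r$. In particular $F$ is faithful.

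\begin{lemma}\label{bimodule}
For $c\colon FX\to FY$ and relations $r\colon X'\to X$, $s\colon Y\to Y'$ in $\E$, we have $\exists(Fs\circ c\circ Fr)=s\circ\exists(c)\circ r$.
\end{lemma}

\begin{proof}
By \ref{relations}(1) it suffices to compose, on one side, with an arrow of $\E$ or with its converse. Each such operation is an inverse or a direct image along an arrow of the form $f\times1$ or $1\times f$. Now $\exists$ commutes with inverse images by openness. Also $q^*$ commutes with inverse images, and on taking left adjoints we see that $\exists$ commutes with direct images.
\end{proof}

We call $\overline c=F(\exists c)$ the \emph{average} of $c$. It is linear in $c$ and satisfies
\begin{equation}\label{average}
\overline1=1,\qquad\overline{Fs\circ c\circ Fr}=Fs\circ\overline c\circ Fr .
\end{equation}
Being in the image of $F$, an average can be moved across $\otimes$.

\begin{proposition}\label{full}
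The lifting $\widetilde F$ is full and faithful.
\end{proposition}

\begin{proof}
It is faithful because $F$ is. If $f\colon FX\to FY$ is colinear, then $1\otimes f=f\otimes1$. By \eqref{average} and \ref{rules}, the map $x\otimes y\mapsto\overline x\,y$ is well defined on $\Hom(FX,TFY)$. Applying it gives $f=\overline f=F(\exists f)$.
\end{proof}

\begin{lemma}\label{improve}
Let $M$ be a discrete comodule with coaction $\rho=a\otimes b$, and put $e=\overline{ba}$. Then $\rho=ae\otimes b=a\otimes eb$, and both $ae$ and $eb$ are colinear.
\end{lemma}

\begin{proof}
By \eqref{average} and \ref{rules}, each expression in the first column below defines a map on $\Hom(M,TTM)$. We evaluate it on the two sides of the second equation in \eqref{axioms}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
x\otimes y\otimes z & a\otimes1\otimes b & a\otimes ba\otimes b\\ \hline
x\,\overline y\otimes z & a\otimes b & ae\otimes b\\
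\overline{bx}\,y\otimes z & e\otimes b & eba\otimes b\\
x\otimes y\,\overline{za} & a\otimes e & a\otimes bae
\end{array}
\]
In each row the two values are equal. Since $e$ moves across $\otimes$, the three rows say
\[ \rho=ae\otimes b=a\otimes eb,\qquad 1\otimes eb=(eb)a\otimes b,\qquad ae\otimes1=a\otimes b(ae). \]
The last two equations are the conditions \eqref{colinear} for $g=eb$ and $f=ae$.
\end{proof}

\begin{proposition}\label{retract}
For every discrete comodule $M$ there are $X\in\E$ and colinear morphisms $a\colon FX\to M$ and $b\colon M\to FX$ with $ab=1$.
\end{proposition}

\begin{proof}
Fix a small generating family $\C$. Let $(C_i,a_i,b_i)_{i\in I}$ be the set of all triples with $C_i\in\C$, $a_i\colon FC_i\to M$, $b_i\colon M\to FC_i$ and $a_i\otimes b_i\le\rho$. By lemmas \ref{size} and \ref{tensors}, $\rho=\bigvee_ia_i\otimes b_i$. Put $X=\coprod_iC_i$, with injections $j_i$. By \ref{relations}(2) and (4) there are unique $a$ and $b$ with $a\circ Fj_i=a_i$ and $Fj_i^\circ\circ b=b_i$. Then
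\[ a\otimes b=\bigvee\nolimits_i\,a\,F(j_ij_i^\circ)\otimes b=\bigvee\nolimits_i\,a_i\otimes b_i=\rho . \]
By lemma \ref{improve} we can make $b$ colinear without changing $a$ or $a\otimes b$. Applying the lemma to the new pair, we can then make $a$ colinear without changing $b$ or $a\otimes b$. Finally, $ab=1$ by \eqref{axioms}.
\end{proof}

\section{$\sL$-Tannakian categories}\label{sec:main}

It remains to see that the retract $M$ comes from an object of $\E$. This rests on a fact about relations in any topos.

\begin{lemma}\label{split}
Let $a\colon X\to Y$ and $b\colon Y\to X$ be relations with $ab=1$, and put $p=a\wedge b^\circ$. Then $pp^\circ=ap^\circ=1$ and $p^\circ p=ba\wedge(ba)^\circ$.
\end{lemma}

\begin{proof}
In the internal language, write $x\to y$ if $a$ relates $x$ to $y$, and $y\to x$ if $b$ relates $y$ to $x$. Thus $p$ relates $x$ to $y$ when $x\rightleftarrows y$. The hypothesis says that a path $y\to x\to y'$ exists if and only if $y=y'$. This gives $1\le pp^\circ$, and $pp^\circ\le ap^\circ\le ab=1$ is clear.

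The relation $p^\circ p$ is symmetric and contained in $ba$, so it is contained in $ba\wedge(ba)^\circ$. Conversely, suppose $x\to y\to x'$ and $x'\to y'\to x$. The path $y\to x'\to y'$ forces $y=y'$, and so $x\rightleftarrows y\rightleftarrows x'$.
\end{proof}

\begin{theorem}\label{topos}
For every open surjection $q\colon\sh B\to\E$, the lifting $\widetilde F\colon\Rel(\E)\to\Cmd_0(L)$ is an equivalence.
\end{theorem}

\begin{proof}
By proposition \ref{full} we need only essential surjectivity. Given a discrete comodule $M$, take $X$, $a$, $b$ as in proposition \ref{retract}. Since $ba$ is colinear, $ba=Fr$ for a relation $r$ on $X$. Put $k=r\wedge r^\circ$. As $M$ is discrete, $a$ and $b$ are relations in $\sh B$, and lemma \ref{split} gives $p\colon FX\to M$ with
\[ pp^\circ=ap^\circ=1,\qquad p^\circ p=Fk . \]
So $Fk$ is idempotent, and therefore so is $k$. By \ref{relations}(3), $k=\pi^\circ\pi$ with $\pi\colon X\to Z$ and $\pi\pi^\circ=1$.

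Now $p$ and $F\pi$ split the same idempotent, so $u=p\circ F\pi^\circ\colon FZ\to M$ is invertible, with inverse $F\pi\circ p^\circ$. Moreover
\[ u=ap^\circ\,p\circ F\pi^\circ=a\circ F(k\pi^\circ)=a\circ F\pi^\circ \]
is a composite of colinear morphisms. Hence $u$ is an isomorphism of comodules.
\end{proof}

The object $Z$ and the isomorphism $u$ were constructed from $M$ without any choice, so the proof yields a quasi-inverse over every base topos.

\begin{para} {\bf The fiber functor of a bounded DCR.}
We take DCRs in the sense of \cite[2.1]{P}. One is \emph{complete} if it has small coproducts and its symmetric idempotents split. Szyld's fiber functor is defined by means of the following three results, which we have not used so far.
\begin{enumerate}
\item A DCR $\A$ embeds in a complete DCR by a full and faithful morphism $\eta\colon\A\to\widehat\A$ whose image generates, and $\eta$ is an equivalence if and only if $\A$ is complete \cite[2.6]{P}.
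\item A bounded complete DCR is equivalent to $\Rel(\E)$ for some topos $\E$ (\cite[Theorem 6.3]{CW}, \cite[2.5]{P}).
\item Every topos $\E$ admits an open surjection $q\colon\sh B\to\E$ \cite[VII.3]{JT}.
\end{enumerate}
Let $\A$ be a bounded DCR, with a small generating family $\C$. Then $\eta\C$ generates $\widehat\A$, as one sees by inserting decompositions of the identities of $\A$ into those of $\widehat\A$. So $\widehat\A\simeq\Rel(\E)$. With $q$ as in (3) and $F=\Rel(q^*)$, the \emph{fiber functor} of $\A$ is $F\eta\colon\A\to\Disc$.
\end{para}

\begin{theorem}\label{dcr}
For a bounded DCR $\A$, the coend $L=\End^\vee(F\eta)$ exists. The lifting $\A\to\Cmd_0(L)$ is an equivalence if and only if $\A$ is complete.
\end{theorem}

\begin{proof}
By lemma \ref{size}, both $\End^\vee(F\eta)$ and $\End^\vee(F)$ exist and equal the coend over $\C$. They induce the same $\rho_X$ for $X\in\A$, and hence have the same coalgebra structure. So the lifting of $F\eta$ is $\widetilde F\eta$. By theorem \ref{topos} this is an equivalence if and only if $\eta$ is, that is, if and only if $\A$ is complete.
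\end{proof}

\appendix

\section{The Galois context}

Here we recover the two comparison theorems of \cite[\S\S6--7]{Sz} and the equivalence of the two recognition theorems. We write $\Op(W)$ for the locale of a space $W$, and $G_0$ for the space of $B$.

\begin{para} {\bf Change of base.}
Let $f\colon W\to G_0$ be a map of spaces. The module $Y_d$ is the locale of the \'etale space of $Y$, and pushouts of locales are tensor products. Therefore $\Op(W)\otimes_BY_d=(f^*Y)_d$, with $w\otimes U$ corresponding to $w\wedge f^*U$. On these generators one sees that $\Op(W)\otimes_Br$ is the relation $f^*r$.

Two maps $t,s\colon W\to G_0$ make $\Op(W)$ a $B$-bimodule, with $t$ acting on the left and $s$ on the right. Extension of scalars along $t$ gives a bijection, natural in $W$ and in the modules,
\begin{equation}\label{basechange}
\Hom(Y_d,\Op(W)\otimes_BZ_d)\cong\Rel(\sh W)(t^*Y,s^*Z).
\end{equation}
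\end{para}

For a localic groupoid $G$ over $G_0$, with target $t$ and source $s$, the units and the composition make $\Op(G)$ a coalgebra in $B$-bimodules. Let $\beta^G$ be the category of sheaves on $G_0$ with an action of $G$.

\begin{proposition}\label{actions}
For every localic groupoid $G$ we have $\Cmd_0(\Op(G))\cong\Rel(\beta^G)$, compatibly with the forgetful functors.
\end{proposition}

\begin{proof}
By \eqref{basechange}, a morphism $\rho\colon Y_d\to\Op(G)\otimes_BY_d$ is a relation $\theta\colon t^*Y\to s^*Y$. For $g\colon W\to G$ put $\theta_g=g^*\theta$. Let $(g,h)$ be the universal composable pair, defined on the space of $\Op(G)\otimes_B\Op(G)$. Then $\delta\rho$ corresponds to $\theta_{gh}$, and $T\rho\circ\rho$ to $\theta_h\theta_g$, while $\varepsilon\rho$ is the restriction of $\theta$ to the units. So the comodule axioms say $\theta_{gh}=\theta_h\theta_g$ and $\theta_1=1$. They make $\theta_{g^{-1}}$ inverse to $\theta_g$, and an invertible relation is an isomorphism of sheaves. Thus coactions are exactly the actions $\theta^{-1}\colon s^*Y\to t^*Y$.

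A relation $r\colon Y\to Y'$ is colinear if and only if $\theta'\circ t^*r=s^*r\circ\theta$. This says that $\theta\times\theta'$ maps $t^*r$ onto $s^*r$, that is, that $r$ is a subobject of $Y\times Y'$ in $\beta^G$. In both categories, relations are composed as in $\sh B$.
\end{proof}

Now let $q\colon\sh B\to\E$ be a geometric morphism, $F=\Rel(q^*)$ and $L=\End^\vee(F)$. The groupoid $G$ of \cite[VIII.3]{JT} is defined by $\sh G=\sh B\times_\E\sh B$. So a map $W\to G$ is a pair $t,s\colon W\to G_0$ together with a natural isomorphism $\theta\colon t^*q^*\to s^*q^*$, and composition in $G$ is given by composing isomorphisms. The universal $\theta$ yields the \emph{Galois lifting} $\E\to\beta^G$.

\begin{proposition}\label{groupoid}
There is an isomorphism of coalgebras $L\cong\Op(G)$ under which $\rho_X$ corresponds to the universal $\theta_X$.
\end{proposition}

\begin{proof}
By self-duality, $L$ is generated by bilinear symbols $\langle U,V\rangle_X$ with $U,V\in\Sub(q^*X)$, subject to $\langle rU,V\rangle_Y=\langle U,r^\circ V\rangle_X$ for relations $r\colon X\to Y$. (We omit $F$ from the notation.) The formula
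\[ \langle U,V\rangle_X\,\langle U',V'\rangle_{X'}=\langle U\times U',V\times V'\rangle_{X\times X'} \]
respects these equations, and makes $L$ a commutative algebra with unit $\langle1,1\rangle_1$. Using $\tau\colon X\to1$ and the diagonal $\Delta\colon X\to X\times X$, we find
\begin{gather*}
\langle U,V\rangle_X\le\langle U,\tau^\circ1\rangle_X=\langle\tau U,1\rangle_1\le\langle1,1\rangle_1,\\
\langle U,V\rangle_X=\langle U,\Delta^\circ(V\times V)\rangle_X=\langle\Delta U,V\times V\rangle_{X\times X}\le\langle U,V\rangle_X^2 .
\end{gather*}
So every $w\in L$ lies below the unit and satisfies $w\le w^2$. Hence $ww'\le w\wedge w'\le(w\wedge w')^2\le ww'$, and $L$ is a locale. Its bimodule structure comes from the locale morphisms $\langle-,1\rangle_1$ and $\langle1,-\rangle_1$ from $B$ to $L$.

A locale morphism $L\to\Op(W)$ is therefore a pair $t,s\colon W\to G_0$ together with a bimodule morphism $\phi\colon L\to\Op(W)$ that preserves the unit and the product. By duality and \eqref{basechange}, bimodule morphisms $\phi$ correspond to families of relations $\theta_X\colon t^*q^*X\to s^*q^*X$ natural in $X\in\Rel(\E)$. Explicitly, $\phi\langle U,V\rangle_X$ is the support of $\theta_X\wedge(t^*U\times s^*V)$. The products $U\times U'$ generate $F(X\times X')$, so $\phi$ preserves the unit and the product if and only if
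\[ \theta_1=1,\qquad\theta_{X\times X'}=\theta_X\times\theta_{X'} . \]
In that case, naturality for $\tau$, $\Delta$, $\tau^\circ$ and $\Delta^\circ$ says that $\theta_X$ is total, single-valued, surjective and injective. So $\theta$ is a natural isomorphism $t^*q^*\to s^*q^*$. Conversely, such an isomorphism satisfies the displayed equations. Being invertible, it is natural for the converses of arrows, and hence for all relations.

Thus $L$ and $\Op(G)$ have the same universal property as locales, and $\rho_X$ corresponds to the universal $\theta_X$. By proposition \ref{actions}, each $\rho_X$ is a coaction of the coalgebra $\Op(G)$. By the uniqueness in \ref{lifting}, the two coalgebra structures agree.
\end{proof}

\begin{corollary}
The Galois lifting $\E\to\beta^G$ is an equivalence if and only if the Tannaka lifting $\widetilde F$ is one. If $q$ is an open surjection, then $\E\simeq\beta^G$.
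\end{corollary}

\begin{proof}
By propositions \ref{actions} and \ref{groupoid}, $\widetilde F$ is the functor induced on relations by the Galois lifting. If the latter is an equivalence, so is $\widetilde F$. Conversely, an $\sL$-equivalence reflects adjunctions and isomorphisms, so by \ref{relations}(1) it restricts to an equivalence $\E\to\beta^G$. The last assertion now follows from theorem \ref{topos}.
\end{proof}

\end{document}
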